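\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Cl}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Resistance and Green functions\\ of percolation clusters on wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Benjamini, Berger and Peres proved that a wedge in $\Z^3$ and its
supercritical percolation cluster are transient together. We show that their
effective resistances are a.s.\ asymptotically proportional, and identify the
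constant. This holds in every dimension, for recurrent and transient wedges
with arbitrary unbounded monotone profiles, at every $p$ for which the wedge
percolates. For doubling profiles the Green functions are asymptotically
proportional too; for general profiles this is false. We also reduce the depth
in the core criterion of those authors from $\log|v|$ to
$(\log|v|)^{1/(d-1)}$, which is optimal.
\end{abstract}

\section{Introduction}

By P\'olya's theorem, simple random walk is recurrent on $\Z^2$ and transient
on $\Z^3$. T.~Lyons \cite{Ly} interpolated between these lattices by the wedges
\[
W_h=\{(x,y,z)\in\Z^3 : x\ge0,\ |z|\le h(x)\},
\]
with $h$ positive and nondecreasing, and found that the transient ones are
those with
\begin{equation}\label{eq:lyons}
\sum_{j\ge1}\frac1{jh(j)}<\infty .
\end{equation}

Grimmett, Kesten and Zhang \cite{GKZ} showed that the transience of $\Z^3$
survives supercritical percolation. H\"aggstr\"om and Mossel \cite{HM} extended
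this to wedges with $\sum_j1/(j\sqrt{h(j)})<\infty$, and Angel, Benjamini,
Berger and Peres \cite{ABBP} to all wedges satisfying \eqref{eq:lyons}. Pete
\cite{Pe} later gave an isoperimetric proof under a regularity assumption on
$h$. For the analogous problem on transitive graphs see \cite{Hu,DERST}.

The theorem of \cite{ABBP} says that two effective resistances are finite
together, and it is natural to ask for their ratio. Exact asymptotics are known
in scale-invariant domains: Barlow and Hambly \cite{BH} found those of the
Green function of the cluster in $\Z^d$, and Chen, Croydon and Kumagai
\cite{CCK} proved an invariance principle in half-spaces and orthants. A wedge
near the threshold \eqref{eq:lyons}, however, collapses under scaling, and its
boundary can be an arbitrary staircase. We determine the ratio for the
following class.

\begin{defn}
Let $d\ge2$ and $\N=\{0,1,\dots\}$. A {\bf wedge} is a subgraph of $\Z^d$
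induced by
\[
W=\{v\in\Z^d : v_1\ge0,\ |v_i|\le h_i(v_1)\text{ for }2\le i\le d\},
\]
where each $h_i:\N\to[0,\infty]$ is nondecreasing and tends to $\infty$. It is
{\bf doubling} if there is $C$ such that $h_i(2x)\le Ch_i(x)$ for all $i$ and
all large $x$.
\end{defn}

Let $|v|$ be the $\ell^1$ norm and $B_n=\{v:|v|\le n\}$. For a graph $H$ put
$\En_H(f)=\sum_{uv\in E(H)}(f(u)-f(v))^2$. The effective resistance $R_H(X,Y)$
is the reciprocal of $\inf\En_H(f)$ over the \emph{admissible} $f$, those equal
to $1$ on $X$ and to $0$ on $Y$. For $R_H(X,\infty)$ the second condition is
replaced by finite support.

We consider Bernoulli bond percolation with parameter $p$. Let $\omega_i(v)$
indicate that the edge from $v$ to $v+e_i$ is open. A \emph{local field}
$\phi(v)$ is a fixed function of finitely many edges, evaluated on the
configuration shifted by $v$. The usual \emph{effective conductivity} is
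\begin{equation}\label{eq:sigma}
\sigma=\sigma(d,p)=\inf_{\phi\text{ local}}\E\sum_{i=1}^d\omega_i(0)
\big(\delta_{ik}+\phi(e_i)-\phi(0)\big)^2 .
\end{equation}
It does not depend on $k$, and it is positive for $p>p_c(\Z^d)$. Here is the
main result.

\begin{thm}\label{thm:main}
Let $W$ be a wedge, and let $p$ be any parameter at which $W$ has an infinite
open cluster with positive probability. Then a.s.\ there is exactly one
infinite cluster $\Cl$, and the following hold.
\\(I) If $W$ is transient, then
\[
\lim_{n\to\infty}\frac{R_\Cl(B_n,\infty)}{R_W(B_n,\infty)}=\frac1\sigma .
\]
(II) If $W$ is recurrent, then for every $o\in\Cl$,
\[
\lim_{n\to\infty}\frac{R_\Cl(o,B_n^c)}{R_W(0,B_n^c)}=\frac1\sigma .
\]
In particular, $\Cl$ is transient if and only if $W$ is.
\end{thm}

The last sentence, for $d=3$ and $h_2=\infty$, gives the main theorem of
\cite{ABBP}. Theorem \ref{thm:main} also covers wedges of logarithmic
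cross-section, whose critical probability can exceed $p_c(\Z^d)$ (see
\cite[Section 11.5]{Gr} and \cite{CC}). It applies at their critical point
whenever they percolate there.

In the transient case one can ask for a pointwise comparison. Let $G_H$ be the
Green function of $H$, normalized so that $G_H(u,u)=R_H(u,\infty)$.

\begin{thm}\label{thm:green}
(I) In Theorem \ref{thm:main}, let $W$ be transient and doubling. Then a.s.,
for every $o\in\Cl$,
\begin{equation}\label{eq:green}
\lim_{v\to\infty,\ v\in\Cl}\frac{G_\Cl(o,v)}{G_W(0,v)}=\frac1\sigma .
\end{equation}
(II) For every $p\in(p_c(\Z^5),1)$ there is a transient wedge in $\Z^5$ which
percolates at $p$ and for which \eqref{eq:green} a.s.\ fails.
\end{thm}

For the wedges $W_h$, Lyons' series itself gives the answer.

\begin{cor}\label{cor:series}
Let $h$ be finite and unbounded, and let $p>p_c(\Z^3)$. If the series
\eqref{eq:lyons} diverges, then a.s., for every $o\in\Cl$,
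\[
R_\Cl(o,B_n^c)\sim\frac1{2\pi\sigma}\sum_{j\le n}\frac1{jh(j)} .
\]
If it converges and $h(2j)/h(j)\to1$, then a.s., as $v\to\infty$ in $\Cl$,
\[
G_\Cl(o,v)\sim R_\Cl(B_{|v|},\infty)\sim
\frac1{2\pi\sigma}\sum_{j\ge|v|}\frac1{jh(j)} .
\]
\end{cor}

In \cite{ABBP} the wedge theorem is deduced from a criterion for a general
subgraph $A$ of $\Z^d$. It requires uniqueness of the infinite cluster, and
transience of the set of $v$ at depth $C\log|v|$ inside $A$. We remove the first
hypothesis and find the correct depth in the second.

\begin{defn}
Put $r_\kappa(v)=\lceil\kappa(\log(2+|v|))^{1/(d-1)}\rceil$. The
{\bf $\kappa$-core} of $A$ is induced by the vertices $v$ for which the cube
$v+[-r_\kappa(v),r_\kappa(v)]^d$ is a subgraph of $A$.
\end{defn}

\begin{thm}\label{thm:core}
Let $d\ge3$ and $p_c(\Z^d)<p<1$. There are $0<\kappa_0<\kappa_1<\infty$ such
that:
\\(I) If the $\kappa_1$-core of $A$ has a transient component, then a.s.\ $A$
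has a transient open cluster.
\\(II) There is an $A$ whose $\kappa_0$-core has a transient component, while
a.s.\ $A$ has exactly one infinite cluster, and this cluster is recurrent.
\end{thm}

We do not treat bounded $h_i$, where the wedge lies in a slab, and we do not
know whether \eqref{eq:green} can fail when $d=3$.

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, by combining the
bridges of \cite{ABBP} with the classical two-scale expansion of homogenization
theory (see \cite{JKO}). Section \ref{sec:green} contains the proofs of Theorem
\ref{thm:green} and Corollary \ref{cor:series}, and Section \ref{sec:core} that
of Theorem \ref{thm:core}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Distances and diameters refer to the norm $|\cdot|_\infty$, and $Q_r(v)$ is the
set of lattice points within distance $r$ of $v$. Vertex sets are identified
with the subgraphs they induce. ``Joined'' means connected by an open path. The
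\emph{level} of $v$ is $v_1$, and the vertices of a wedge at one level form a
\emph{section}. Constants $c,C$ may depend on $d,p,W$; the constant $C'$ may
also depend on the parameters $\ep,L$ below.

Write $\nabla_if(v)=f(v+e_i)-f(v)$ and $\nabla_i^*f(v)=f(v)-f(v-e_i)$. A
\emph{flow} $F$ sends an amount $F_i(v)$ from $v$ to $v+e_i$. Its divergence is
$\dv F=\sum_i\nabla_i^*F_i$ and its energy is the squared $\ell^2$ norm
$\|F\|^2$. For a flow on $H$ and finitely supported $f$,
\begin{equation}\label{eq:dual}
\langle\dv F,f\rangle^2\le\|F\|^2\,\En_H(f).
\end{equation}
See \cite{LP} for other standard facts on electrical networks.

A cube of side $n$ is \emph{regular} if percolation inside it has a cluster
touching all faces, called its crossing cluster, and no other cluster of
diameter at least $\sqrt n$. It is \emph{dense} if one of its clusters has more
than a fraction $2\theta/3$ of its vertices and each other has less than
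$\theta/3$, where $\theta$ is the percolation probability of $\Z^d$. We collect
the known results that we need.

\begin{lemma}\label{lem:known}
(a) A half-space has no infinite cluster for $p\le p_c(\Z^d)$
{\rm(\cite{BGN,Gr})}.
\\Now let $p>p_c(\Z^d)$.
\\(b) For some $L_0$, the origin is joined to infinity in the
\emph{quarter-slab} $\N^2\times[0,L_0]^{d-2}$ with positive probability
{\rm(\cite{GM})}.
\\(c) A cube of side $n$ is regular with probability at least
$1-Ce^{-c\sqrt n}$. If $d\ge3$, it is dense with probability at least
$1-Ce^{-cn^{d-1}}$ {\rm(\cite{Pi,PP})}.
\\(d) Along a minimizing sequence in \eqref{eq:sigma},
$\omega_i(\delta_{ik}+\nabla_i\phi)$ converges in $L^2(\P)$ to a stationary
field $j_{ik}$. The $k$th column of the matrix $j$ is a divergence-free flow
supported on the infinite cluster of $\Z^d$, namely the gradient of its $k$th
harmonic coordinate, and $\E j=\E j^Tj=\sigma\,{\rm Id}$ with $\sigma>0$
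{\rm(\cite{BB,MP})}. Moreover $\E|j|^4<\infty$ {\rm(\cite{AD}; see
\cite[Theorem 1]{Da})}.
\end{lemma}

Let $W$ and $p$ be as in Theorem \ref{thm:main}. By (a), $p>p_c(\Z^d)$. For a
large integer $L$ put
\[
W^+=\{v:\dist(v,W)\le L\},\qquad W^-=\{v:Q_L(v)\subset W\}.
\]
The plan is to turn functions on $W^+$ into functions on $\Cl$, and flows on
$W^-$ into flows on $\Cl$, with almost optimal energy. The margin $L$ lets us
smooth them first, so no boundary regularity is needed. We then map $W^+$ into
$W^-$ by a near-isometry, which shows that the two bounds match. The first
lemma controls the gaps in the cluster.

\begin{lemma}\label{lem:gaps}
There are a level $x_0$ and random integers $\rho(v)\ge1$, for
$v\in V:=\{v\in W:v_1\ge x_0\}$, such that (a) holds and a.s.\ (b)--(d) hold.
\\(a) $\rho(v)=\sup\{r:\mathcal A_r(v)\text{ occurs}\}$, where
$\mathcal A_r(v)$ depends only on the edges of $Q_{5r}(v)$ and has probability
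at most $Ce^{-cr}$.
\\(b) $V$ has exactly one infinite cluster $\Cl^*$, and $W$ has exactly one,
$\Cl$.
\\(c) For integers $s\ge\rho(v)$, any two vertices of $\Cl^*\cap Q_{2s}(v)$ are
joined in $V\cap Q_{4s}(v)$. If $v_1\ge x_*$, the lowest level of $\Cl^*$, then
$\dist(v,\Cl^*)\le2\rho(v)-2$.
\\(d) All but finitely many $u\in\Cl$ are joined to $\Cl^*$ in
$W\cap Q_{3\log^3|u|}(u)$.
\end{lemma}

Let $\Pi(v)$ be a vertex of $\Cl^*$ nearest to $v$. By (a), the moments of
$\rho(v)$ are bounded uniformly in $v$, and a.s.\ $\rho(v)\le\log^2|v|$ for all
but finitely many $v$. Suppose that $Y(v)$ is a power of $\rho(v)$ times a
bounded function of $\rho(v)$ and of the edges within bounded distance of $v$.
Replacing $\rho(v)$ by $\max\{r\le t:\mathcal A_r(v)\text{ occurs}\}$ changes
$Y(v)$ by $O(e^{-ct})$ in $L^2$. So the covariances of $Y$ decay exponentially,
and for deterministic weights $a(v)$,
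\begin{equation}\label{eq:var}
{\rm Var}\sum_va(v)Y(v)=O\Big(\sum_va(v)^2\Big).
\end{equation}

\begin{lemma}\label{lem:transfer}
For every $\ep>0$ and all large $L$ there is a probability measure $\mu$ on
$Q_{L/4}(0)$ such that the following hold for deterministic $f$, $F$ and $M$.
\\(a) If $\En_{W^+}(f)\le M$, there is a random $f':W\to\R$ with
$|f'(v)-f(v)|\le C'\osc_{Q_L(v)}f$ and
\[
\P\big(\En_\Cl(f')>(\sigma+\ep)M\big)\le C'\|\nabla f\|_\infty^2/M .
\]
(b) If $F$ is a flow on $W^-$ with $\|F\|^2\le M$, then on $\{x_*\le L/2\}$
there is a flow $F'$ on $\Cl$ with $\dv F'=\Pi_*(\mu*\dv F)$ and
\[
\P\big(x_*\le L/2,\ \|F'\|^2>(\sigma^{-1}+\ep)M\big)\le C'\|F\|_\infty^2/M .
\]
\end{lemma}

\begin{lemma}\label{lem:map}
For small $\ep>0$ and any $L\geq1$ there is $X>0$ with the following property.
Let $a:\R^d\to[-7dL,\infty)$ be $4\ep$-Lipschitz for $|\cdot|$. Writing
$v=(v_1,v_\perp)$, put
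\[
\Phi(v)=\big(v_1+\ep|v_\perp|+a(v),\,(1-\ep)v_\perp\big),\qquad
U=\{v\in W^+:\Phi_1(v)\ge X\}.
\]
Then $W^+\setminus U$ is finite, and for $v\in U$ we have
$Q_3(\Phi(v))\subset W^-$ and $-2L\le|\Phi(v)|-|v|-a(v)\le0$. There is a linear
operator $T$ such that $Tf(v)$ is a weighted average of $f$ over $Q_3(\Phi(v))$
and $\En_U(Tf)\le(1+C\ep)\En_{W^-}(f)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R_n$ and $R_n'$ be the denominator and numerator in the theorem. Fix $\ep$
small and $L$ large. Since $\P(x_*\le L/2)\to1$, it suffices to show that a.s.\
on $\{x_*\le L/2\}$,
\begin{equation}\label{eq:goal}
(1-C\ep)R_n\le\sigma R_n'\le(1+C\ep)R_n
\end{equation}
for large $n$. Both sequences are monotone, and $R_n$ tends to $0$ in case (I)
and to $\infty$ in case (II). So we need only consider, for each $k\in\Z$, the
first and last $n$ with $(1+\ep)^k\le R_n<(1+\ep)^{k+1}$. Along these $n$ we
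have $\sum\min(R_n,1/R_n)<\infty$. By Borel--Cantelli we may therefore ignore
events of probability $C'\min(R_n,1/R_n)$.

(I) Put $R^\pm=R_{W^\pm}(B_{n\pm2dL},\infty)$ and use Lemma \ref{lem:map} with
$a=-7dL$. If $n$ is large and $f$ is admissible for $R^-$, then $Tf$, extended
by $1$ to $W^+\setminus U$, is admissible for $R^+$, and the extension adds no
energy. Hence
\[
R^+\le R_n\le R^-\le(1+C\ep)R^+ .
\]
Take $0\le f\le1$ admissible for $R^+$, with energy at most $M=(1+C\ep)/R_n$.
Then $f'$ is admissible for $R_n'$, and Lemma \ref{lem:transfer}(a) gives the
lower bound in \eqref{eq:goal} outside an event of probability $C'R_n$.

Let $F$ be the unit current flow for $R^-$. Its energy is $R^-$, and
$\|F\|_\infty\le R^-$ because the voltages lie in $[0,R^-]$. The measure
$\nu=\mu*\dv F$ is a probability measure on $B_{n-dL}$ with atoms at most
$CR_n$. The variable $\nu\{v:\rho(v)>L/2\}$ has mean at most $\ep/2$ for large
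$L$, and variance at most $C'R_n$ by \eqref{eq:var}. So outside an event of
probability $C'R_n$, the probability measure $\dv F'=\Pi_*\nu$ gives $B_n$ mass
at least $1-\ep$, and $\|F'\|^2\le(\sigma^{-1}+\ep)R^-$. Applying
\eqref{eq:dual} to nonnegative admissible functions gives the upper bound.

(II) Fix $o\in W$ and use Lemma \ref{lem:map} with $a(v)=4\ep|v|$. Choose $m$
so that $B_m$ contains $Q_L(o)$ and $W^+\setminus U$, and $m'$ so that
$Q_3(\Phi(v))\subset B_{m'}$ for all $v\in B_{m+1}$. Put
\[
R^+=R_{W^+}(B_m,B^c_{(1-\ep)n}),\qquad R^-=R_{W^-}(B_{m'},B^c_{(1+\ep)n}).
\]
As before, $R^-\le(1+C\ep)R^+$ for large $n$. Moving a unit source within a
fixed finite set takes a flow of bounded energy, so also
$R^+\le R_n\le(1+o(1))R^-$.

The minimizer $f$ for $R^+$ has energy $1/R^+$. It satisfies
$\|\nabla f\|_\infty\le1/R^+$, since no edge carries more than the total
current. Now $f'(o)=1$ and $f'=0$ off $B_n$. This gives the lower bound in
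\eqref{eq:goal} outside an event of probability $C'/R_n$.

The unit current flow $F$ for $R^-$ has $\|F\|_\infty\le1$. So
$\|F'\|^2\le(\sigma^{-1}+\ep)R^-$ outside an event of probability $C'/R_n$. The
sources of $F'$ lie in a finite subset of $\Cl$ that does not depend on $n$.
Its sinks lie outside $B_n$ for large $n$, because $\rho(v)=o(|v|)$. Moving the
sources to $o$ gives the upper bound.
\end{proof}

We turn to the three lemmas. The proof of Lemma \ref{lem:gaps} adapts the
method of Antal and Pisztora \cite{AP} to an irregular boundary. It uses a
version of the slicing argument of \cite{CCN}.

\begin{claim}\label{cl:trials}
Let $U\subset\Z^d$ be finite, $u\in U$, and $t(w)=\pm(w_i-u_i)$. Suppose that
each $w\in U$ has an event $\mathcal T_w$ of probability at least $c_0$,
depending only on the edges inside the slice $\{t(w)\le t\le t(w)+\ell\}$. For
$r\in\N$, the probability that $u$ is joined in $U$ to $\{t=r\}$, but to no $w$
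for which $\mathcal T_w$ occurs, is at most $(1-c_0)^{r/(\ell+1)}$.
\end{claim}

\begin{proof}
At stage $k=0,\dots,\lfloor r/(\ell+1)\rfloor$, reveal the edges with an
endpoint in $\{t<k(\ell+1)\}$. They determine whether $u$ is joined in $U$ to
$\{t=k(\ell+1)\}$, and if so they provide a vertex $w_k$ there that is joined
to $u$. The event $\mathcal T_{w_k}$ uses only unrevealed edges, and it is
decided at the next stage.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gaps}]
Let $N\ge L_0$ be large, and choose $x_0$ with $h_i(x_0)\ge10N$ for all $i$.
Put $\Lambda_r(v)=V\cap Q_r(v)$. Call $v\in V$ \emph{good} if $\Lambda_N(v)$
contains an open path of diameter at least $N$, and all such paths in
$\Lambda_{3N}(v)$ belong to one cluster $K(v)$ of $\Lambda_{10N}(v)$. Otherwise
$v$ is \emph{bad}.

\emph{Bad vertices are rare.} By symmetry assume $v_i\ge0$ for all $i$, and put
$O_r=[0,r]\times[-r,0]^{d-1}$. The cubes $w+O_{7N}$, for $w\in\Lambda_{3N}(v)$,
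lie in $\Lambda_{10N}(v)$ and share a cube of side $N$. Suppose that all these
cubes and $v+O_N$ are regular. Then $\Lambda_N(v)$ contains a path as required,
and the crossing clusters of the cubes $w+O_{7N}$ all contain that of the
shared cube.

Let $\ell=\lceil3\sqrt N\rceil$, and let $\mathcal T_w$ be the event that $w$
is joined to distance $\ell$ in $w+O_\ell$. It has probability at least $c$ by
Lemma \ref{lem:known}(b), and it puts $w$ in the crossing cluster of
$w+O_{7N}$. A path of diameter at least $N$ contains a vertex $u$ and a vertex
$w$ with $w_1-u_1=N$ or with $u_i-w_i=N$ for some $i\ge2$. So Claim
\ref{cl:trials} applies with $U=\Lambda_{3N}(v)$. Summing over $u$, $i$ and the
cubes gives $\P(v\text{ is bad})\le CN^de^{-c\sqrt N}$.

\emph{Proof of (a).} Call vertices at distance $1$ $*$-adjacent. Let
$\mathcal A_r(v)$ be the sure event for $r\le20N$. For larger $r$, let it be
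the event that some $*$-path of bad vertices starts in $Q_{3r}(v)$ and reaches
distance $r$ from its starting point $w_0$. On such a path let $w_{k+1}$ be the
vertex following the last visit to $Q_{20N}(w_k)$. This gives a chain of at
least $\lfloor r/(20N+1)\rfloor$ steps of length $20N+1$, whose vertices are
more than $20N$ apart. The vertices of a given chain are bad independently, and
each step has at most $(40N+3)^d$ choices. This proves (a) for large $N$. In
particular, $*$-connected bad sets are a.s.\ finite.

\emph{Geometry of $V$.} One can always move in direction $e_1$, and each
section is a box. Hence the sets $\Lambda_r(v)$ and $V\setminus Q_r(0)$ are
connected. Also, every cycle of $V$ is a sum mod $2$ of unit squares of $V$,
since it can be pushed in direction $e_1$ into one section.

Let $D\subset V$ be connected, $\Gamma$ a component of $V\setminus D$, and
$\partial\Gamma$ the set of vertices of $\Gamma$ adjacent to $D$. Then
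$\partial\Gamma$ is $*$-connected, by the following argument of Tim\'ar
\cite{Ti}. Otherwise split $\partial\Gamma$ into two parts with no
$*$-adjacency between them, and split the edges from $\Gamma$ to $D$
accordingly into two classes. A unit square has an even number of these edges,
all in one class. So every cycle meets each class evenly. But $\Gamma$ and $D$
are connected, so some cycle has exactly one edge of each class.

\emph{Uniqueness in $V$ and the first part of (c).} Let $D$ be the union of
$\Lambda_{2s}(v)$ and the components of bad vertices that meet it or are
adjacent to it. Since $\mathcal A_{s+1}(v)$ fails, $D\subset Q_{3s+1}(v)$. For
each component $\Gamma$ of $V\setminus D$, all vertices of $\partial\Gamma$ are
good. If good vertices $w,w'$ are $*$-adjacent, then $K(w)$ meets $K(w')$.
Therefore $K_\Gamma=\bigcup_{w\in\partial\Gamma}K(w)$ is an open connected
subgraph of $\Lambda_{4s}(v)$. It contains every vertex of $\partial\Gamma$
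that lies in an infinite cluster of $V$.

Given a path in an infinite cluster between two vertices of $D$, replace each
excursion into a component $\Gamma$ by a path in $K_\Gamma$. The new path stays
in $\Lambda_{4s}(v)$. Also, one component $\Gamma$ is cofinite in $V$, and every
infinite cluster that meets $D$ contains its $K_\Gamma$. Letting $s\to\infty$
shows that $V$ has at most one infinite cluster.

We next make an observation. Let $K$ be a cluster of $V$ of diameter at least
$2N$, and let $D_K=\{w\in V:\dist(w,K)\le N\}$, a connected set. Then
\begin{equation}\label{eq:bad}
\partial\Gamma\text{ consists of bad vertices, for each component $\Gamma$ of }
V\setminus D_K .
\end{equation}
Indeed, $w\in\partial\Gamma$ is at distance $N+1$ from $K$, so $K$ has a path
of diameter $N$ in $\Lambda_{3N}(w)$. If $w$ were good, $K$ would meet
$Q_N(w)$.

\emph{Proof of (b) and (d).} Let $\mathcal I=\{i:h_i(x_0)=\infty\}$. If
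$\mathcal I$ is empty, then $W\setminus V$ is finite, and both claims follow
from the above and Kolmogorov's zero-one law. Otherwise $V$ contains a
quarter-slab, so $\Cl^*$ exists. Suppose that $w$ lies in a finite cluster $K$
of $V$ of diameter at least $\ell\ge2N$, and let $\Gamma$ be the cofinite
component of $V\setminus D_K$. From each vertex of $K$, the rays in directions
$e_1$ and $e_i$, $i\in\mathcal I$, meet $\partial\Gamma$. So $K$ lies in the
smallest box containing $\partial\Gamma$, and \eqref{eq:bad} gives
$\rho(w)\ge{\rm diam}\,\partial\Gamma\ge\ell$.

Let $u\in W$ be far from the origin, $r=\lceil\log^3|u|\rceil$ and
$\ell=\lceil\sqrt r\rceil$. Call $w\in V\cap Q_{2r}(u)$ an \emph{anchor} if it
is joined in $V$ to distance $\ell$. By the last paragraph, all anchors are in
$\Cl^*$, outside an event of probability $Ce^{-c\sqrt r}$. Suppose that $u$ is
in an infinite cluster of $W$ but is joined to no anchor in $W\cap Q_{2r}(u)$.
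Then an open path from $u$ to the boundary of $Q_r(u)$ stays within distance
$\ell$ of $W\setminus V$. Its coordinates outside $\mathcal I$ are thus at most
$\ell+C$ in absolute value, so it ends on a face $\{w_i=u_i\pm r\}$ with
$i\in\mathcal I$.

Now let $\mathcal T_w$ be the event that the segment from $w$ to $w+x_0e_1$ is
open, and that $w+x_0e_1$ is joined to distance $\ell$ in a quarter-slab in $V$
with this corner and with infinite directions $e_1,\pm e_i$. Claim
\ref{cl:trials}, with $U=W\cap Q_r(u)$, bounds the probability of our
supposition by $Ce^{-c\sqrt r}$. These bounds are summable over $u$, which
proves (d) and (b).

\emph{The second part of (c).} Take $K=\Cl^*$. We may assume that $v$ lies in a
component $\Gamma$ of $V\setminus D_K$. By \eqref{eq:bad}, $\partial\Gamma$ is
finite. Since $D_K$ is infinite, $\Gamma$ is finite. So
$v+te_1\in\partial\Gamma$ for some $t\ge0$, and $\dist(v,\Cl^*)\le t+N+1$. The
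section through $v$ is not contained in $\Gamma$: either it is infinite, or
$\Cl^*$ must meet it because $x_*\le v_1$. Hence this section meets
$\partial\Gamma$. Thus $\mathcal A_t(v)$ occurs, and
$t+N+1\le\rho(v)+N+1\le2\rho(v)-2$.
\end{proof}

We also need an estimate for bridges. Suppose that to an edge $e$ at $v$ we
assign a simple path $\gamma_e\subset Q_{r_e}(v)$, with $r_e\ge1$, and view it
as a unit flow. Then
\begin{equation}\label{eq:bridge}
\Big\|\sum_ea_e\gamma_e\Big\|^2\le C\sum_er_e^{2d+2}a_e^2 .
\end{equation}
Indeed, by Cauchy--Schwarz, the square of the flow through an edge $e'$ is at
most $C\sum_{e:\,e'\in\gamma_e}(1+\dist(e,e'))^{d+1}a_e^2$, and we sum this
over $e'$.

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Fix a small $\eta>0$. By Lemma \ref{lem:known}(d) there are local fields
$\phi_k$ such that $J_{ik}=\omega_i(\delta_{ik}+\nabla_i\phi_k)$ satisfies
$\E|J-j|^2\le\eta^2$. There are also local fields $\psi_{ilk}=-\psi_{lik}$ such
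that
\begin{equation}\label{eq:flux}
\tilde J_{ik}=\delta_{ik}+\sum_l\nabla_l^*\psi_{ilk}
\quad\text{satisfies}\quad\E|\tilde J-j/\sigma|^4\le\eta^4 .
\end{equation}
To see this, let $m$ be the uniform measure on a large cube, and write
$\delta_0-m=\sum_l\nabla_l^*b_l$ with finitely supported $b_l$. Since the
columns of $j$ are divergence-free, the choice
$\psi_{ilk}=(b_l*j_{ik}-b_i*j_{lk})/\sigma$ gives
$\tilde J-j/\sigma={\rm Id}-m*j/\sigma$. This is small in $L^4$ by the ergodic
theorem. Now approximate $\psi$ in $L^4$ by local fields. Note that local
fields are bounded.

Let $\mu$ be uniform on $Q_r(0)$, with $r$ large in terms of $\phi,\psi$, and
let $L$ be large in terms of $r$. For a flow $F$, put $\bar F=\mu*F$. Then
$\|\bar F\|\le\|F\|$, $\|\bar F\|_\infty\le\|F\|_\infty$ and
$\|\nabla_i\bar F\|\le\|F\|/r$.

(a) Let $F=\nabla f$ on the edges of $W^+$ and $F=0$ elsewhere. Put
$f'=\mu*f+\sum_k\phi_k\bar F_k$, which satisfies the bound on $|f'-f|$. On the
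edges of $W$,
\[
\omega_i(v)\nabla_if'(v)=(J\bar F)_i(v)
+\omega_i(v)\sum_k\phi_k(v+e_i)\nabla_i\bar F_k(v).
\]
The last term has $\ell^2$ norm at most $C_\eta\sqrt M/r$. The variable
$\|J\bar F\|^2$ has mean at most $(\sigma+C\eta)M$, and variance at most
$C'\|F\|_\infty^2M$ because $J$ is local. Chebyshev's inequality gives (a).

(b) Put
\[
\tilde F_i=\bar F_i+\sum_{k,l}\nabla_l^*(\psi_{ilk}\bar F_k)
=(\tilde J\bar F)_i+\sum_{k,l}\psi_{ilk}(\cdot-e_l)\nabla_l^*\bar F_k .
\]
By antisymmetry, $\dv\tilde F=\mu*\dv F$. Let $t=\lfloor L/2\rfloor$. Every $v$
in the support of $\tilde F$ has $Q_t(v)\subset V$ and $v_1\ge L/2\ge x_*$. For
$e=(v,v+e_i)$, Lemma \ref{lem:gaps}(c) gives a simple open path $\gamma_e$ in
$V\cap Q_{4\rho(v)}(v)$ from $\Pi(v)$ to $\Pi(v+e_i)$. Take $\gamma_e=e$ when
$e$ is an edge of $\Cl^*$. The locally finite sum
$F'=\sum_e\tilde F(e)\gamma_e$ has the required divergence.

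Let $I_i(v)$ be the indicator of the union of the following events:
\begin{enumerate}
\item[(i)] $e$ is closed, or $v$ is not joined to the boundary of $Q_t(v)$;
\item[(ii)] $Q_t(v)$ is not regular, or $\rho(v)>t/4$.
\end{enumerate}
If $I_i(v)=0$, then $v$ and $\Pi(v)$ both lie in the crossing cluster of
$Q_t(v)$, so $\gamma_e=e$. Hence, by \eqref{eq:bridge},
\[
\|F'\|\le\|\tilde J\bar F\|+C\|\rho^{d+1}I\,\tilde J\bar F\|
+C_\eta\|\rho^{d+1}\nabla^*\bar F\| .
\]
On (i) we have $j_{ik}(v)=0$ for all $k$, and the probability of (ii) tends to
$0$ as $L\to\infty$. So \eqref{eq:flux} and Cauchy--Schwarz give
$\E[\rho^{2d+2}I_i\tilde J_{ik}^2]\le C\eta^2$ for large $L$. The squares of
the three terms therefore have means at most
\[
(\sigma^{-1}+C\eta)M,\qquad C\eta^2M,\qquad C_\eta M/r^2 .
\]
Their variances are at most $C'\|F\|_\infty^2M$, by \eqref{eq:var}. Chebyshev's
inequality gives (b).
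\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:map}]
Every $v\in W^+$ has $v_1\ge-L$ and $|v_i|\le h_i(v_1+L)+L$. The first
inequality gives the finiteness of $W^+\setminus U$ and the bounds on
$|\Phi(v)|$. Let $b=(7dL+2L+3)/\ep$, and choose an integer $X\ge L+3$ with
$h_i(X-L-3)\ge b+L+3$ for all $i$. Let $v\in U$ and $w\in Q_{L+3}(\Phi(v))$. If
$|v_i|\le b$, then $|w_i|\le b+L+3\le h_i(w_1)$. If $|v_i|>b$, then
$w_1\ge v_1+L$ and $|w_i|\le|v_i|-L\le h_i(w_1)$. So $w\in W$, which shows
$Q_3(\Phi(v))\subset W^-$.

Let $\hat f$ be the multilinear interpolation of $f$, and put
$Tf(v)=\int_{v+[0,1]^d}\hat f\circ\Phi$. Let $\Omega=U+[0,1]^d$. Then
\[
\En_U(Tf)\le\int_\Omega|\nabla(\hat f\circ\Phi)|_2^2
\le(1+C\ep)\int_{\Phi(\Omega)}|\nabla\hat f|_2^2\le(1+C\ep)\En_{W^-}(f).
\]
The first inequality is Jensen's, applied to
$\nabla_iTf(v)=\int_0^1\int_{v+te_i+[0,1]^d}\partial_i(\hat f\circ\Phi)\,dt$.
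The second holds because $\Phi-{\rm id}$ is $C\ep$-Lipschitz. For the third,
the integral of $(\partial_i\hat f)^2$ over a unit cube is at most the average
of $(\nabla_if)^2$ over its edges in direction $i$, and every unit cube that
meets $\Phi(\Omega)$ has all its corners in $W^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:green}}\label{sec:green}

Let $W$ be transient and doubling. For $u\in W$ put $W_r(u)=W\cap Q_r(u)$.
Counting by sections gives
$|W_r(u)|\asymp r\prod_i(1+\min\{r,h_i(u_1+r)\})$, so
$|W_{2r}(u)|\le C|W_r(u)|$. Translating in direction $e_1$ gives
\begin{equation}\label{eq:linear}
|W_t(u)|\le C(t/r)|W_r(u)|\qquad(1\le t\le r).
\end{equation}
The translate $W_r(u)+2re_1$ lies in a box which is contained in $W_{3r}(u)$
and has sides at most $2r$. Using this translation and the Poincar\'e
inequality for boxes, we get
\[
\min_{b\in\R}\sum_{W_r(u)}|f-b|\le Cr\sum_{xy\in E(W_{3r}(u))}|f(x)-f(y)| .
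\]

Volume doubling and this inequality have the following standard consequences.
By \cite[Theorem 5.1]{HK}, there are $q<2<s$ such that the $L^s$ average of
$f-b$ on $W_r(u)$, for a suitable $b$, is at most $Cr$ times the $L^q$ average
of $\nabla f$ on $W_{Cr}(u)$. By \cite{De},
\begin{equation}\label{eq:delmotte}
G_W(u,w)\asymp\sum_{r>|u-w|_\infty}\frac r{|W_r(u)|},
\end{equation}
and there is $\alpha\in(0,1)$ such that a function $f$ harmonic on $W_r(u)$
oscillates by at most $C(t/r)^\alpha\sup|f|$ on $W_t(u)$. We decrease $\alpha$
when needed. Put
\[
\beta(n)=\frac{n^2}{|W_n(0)|},\qquad
g(n)=\sum_{r\ge n}\frac r{|W_r(0)|}\ge c\beta(n).
\]

The idea is to prove \eqref{eq:green} first for averages over small boxes, and
then to remove the averages with the next lemma.

\begin{lemma}\label{lem:holder}
A.s., for every $\delta\in(0,1/20]$ and all large $n$, the following holds. If
$H\in\{W,\Cl\}$, $u\in W_{2n}(0)$, and $f:H\to\R$ is harmonic on
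$H\cap Q_{n/3}(u)$, then
\[
\osc_{H\cap Q_{2\delta n}(u)}f\le C\delta^\alpha\sqrt{\beta(n)\En_H(f)} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:green}(I)]
For a finitely supported signed measure $\lambda$ put
$\|\lambda\|_H^2=\langle\lambda,G_H\lambda\rangle$. This is the supremum of
$\langle\lambda,f\rangle^2/\En_H(f)$ over finitely supported $f$, and also the
least energy of a flow with divergence $\lambda$.

Fix $\delta\le1/20$ and let $n$ run through the powers of $2$. Let $z_0=0$, and
let $z_1$ run through a $\delta n$-net, of size at most $C_\delta$, in
$\{v\in W:n\le|v|_\infty\le2n\}$. Let $\lambda_k$ be the uniform probability
measure on $W_{\delta n}(z_k)$. Let $\lambda$ be one of
$\lambda_0,\lambda_1,\lambda_0+\lambda_1$, and put $f=G_W\lambda$ and
$M=\|\lambda\|_W^2=\En_W(f)$.

For $w\in W_{5n}(0)$ and $1\le t\le10n$, \eqref{eq:delmotte} and
\eqref{eq:linear} give
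\[
\sum_{y\in W_t(w)}G_W(w,y)\lambda(y)\le\frac{C_\delta}{|W_n(0)|}
\sum_{r\ge1}\frac{r\,|W_{\min(r,t)}(w)|}{|W_r(w)|}\le C_\delta\frac tn\,g(n).
\]
Taking $t=10n$ and using the maximum principle, we get $f\le C_\delta g(n)$.
Thus $cg(n)\le M\le C_\delta g(n)$. Next split $\lambda$ at distance
$\sqrt{n|w-w'|_\infty}$ from $w$. The potential of the near part is controlled
by the last display, and that of the far part is harmonic near $w$. Hence
\begin{equation}\label{eq:fholder}
|f(w)-f(w')|\le C_\delta\big(|w-w'|_\infty/n\big)^\alpha g(n)
\qquad(w,w'\in W_{5n}(0)).
\end{equation}
Since $f$ is a limit in energy of finitely supported functions, we may modify
it off $W_{5n}(0)$ so that it has finite support and energy at most $(1+\ep)M$.

Take $\ep$ much smaller than $\delta$, take $L$ large, and work on
$\{x_*\le L/2\}$. Use Lemma \ref{lem:map} with $a=X+L$, so that $U=W^+$. Let
$Sf(v)$ be the average of $f(v+te_1)$ over the integers $0\le t<\sqrt n$. The
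function $f_1=STf$ on $W^+$ has energy at most $(1+C\ep)M$, and
$\|\nabla f_1\|_\infty^2\le CM/\sqrt n$. By duality,
$\|T^*\lambda\|_{W^-}^2\le(1+C\ep)M$. Averaging the translates of the
corresponding flow gives a flow $F$ on $W^-$ with divergence $S^*T^*\lambda$,
energy at most $(1+C\ep)M$, and $\|F\|_\infty^2\le CM/\sqrt n$.

Apply Lemma \ref{lem:transfer} to $f_1$ and $F$. The failure probabilities are
at most $C'/\sqrt n$, so a.s.\ both energy bounds hold for all large $n$ and
all $z_1$. The measure $\lambda'=\dv F'=\Pi_*(\mu*S^*T^*\lambda)$ is linear in
$\lambda$. For large $n$ it arises by moving the mass of $\lambda$ a distance
at most $C\ep n$. By \eqref{eq:fholder}, $|f_1'-f|\le C_\delta\ep^\alpha g(n)$
on $W_{4n}(0)$ for large $n$, and so
$\langle\lambda',f_1'\rangle\ge M-C_\delta\ep^\alpha g(n)$. Now $f_1'$ bounds
$\|\lambda'\|_\Cl$ from below and $F'$ bounds it from above, giving
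$|\sigma\|\lambda'\|_\Cl^2-M|\le C_\delta\ep^\alpha g(n)$. By polarization,
\begin{equation}\label{eq:avg}
\big|\sigma\langle\lambda_0',G_\Cl\lambda_1'\rangle
-\langle\lambda_0,G_W\lambda_1\rangle\big|\le C_\delta\ep^\alpha g(n),
\end{equation}
where $\lambda_k'$ is a probability measure on $\Cl\cap Q_{2\delta n}(z_k)$.

For $H\in\{W,\Cl\}$ and $w\in H\cap Q_{n/10}(z_k)$, let $\nu_w$ be the law of
the first vertex outside $Q_{n/3}(z_k)$ visited by the walk on $H$ from $w$.
Replacing a function by its harmonic extension in this cube does not increase
its energy. So Lemma \ref{lem:holder} gives
\[
\|\nu_w-\nu_{w'}\|_H\le C\delta^\alpha\sqrt{\beta(n)}\qquad
(w,w'\in H\cap Q_{2\delta n}(z_k)),
\]
and $\|\sum_wm(w)\nu_w\|_H\le\|m\|_H$ for every measure $m$. Take for $m$ the
measure $\lambda_k$ or $\lambda_k'$ built with $1/20$ in place of $\delta$.
This shows $\|\nu_w\|_H\le C\sqrt{g(n)}$, with $C$ independent of $\delta$. For
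$w$ near $z_0$ and $y$ near $z_1$ we have
$G_H(w,y)=\langle\nu_w,G_H\nu_y\rangle$. Therefore
\begin{equation}\label{eq:osc}
|G_H(w,y)-G_H(w',y')|\le C\delta^\alpha\sqrt{\beta(n)g(n)}
\end{equation}
for $w,w'\in H\cap Q_{2\delta n}(0)$ and $y,y'\in H\cap Q_{2\delta n}(z_1)$.

By \eqref{eq:avg} and \eqref{eq:osc}, for large $n$ every $v\in\Cl$ with
$n\le|v|_\infty\le2n$ satisfies
\[
|\sigma G_\Cl(o,v)-G_W(0,v)|\le(C\delta^\alpha+C_\delta\ep^\alpha)g(n).
\]
Also $G_W(0,v)\ge cg(n)$. Let $L\to\infty$, then $\ep\to0$, then $\delta\to0$.
\end{proof}

Lemma \ref{lem:holder} is proved by Moser's method. As in \cite{ADS},
H\"older's inequality absorbs the random weights.

\begin{proof}[Proof of Lemma \ref{lem:holder}]
We treat $H=\Cl$; the case $H=W$ is the same with trivial bridges. Let
$\bar\Pi(v)$ be a vertex of $\Cl$ nearest to $v\in W$. Let $\bar\rho(v)$ be the
least $t\ge1$ such that $\bar\Pi(v)$ is joined in $W_t(v)$ to $\bar\Pi(v')$ for
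all neighbours $v'\in W$ of $v$. By Lemma \ref{lem:gaps}(c,d),
$\bar\rho(v)\le\log^4|v|$ for all but finitely many $v$. By part (d), vertices
$w\in\Cl\setminus\Cl^*$ have level $O(\log^3|w|)$. So also
$\bar\rho(v)\le4\rho(v)$ when $v_1\ge\log^4|v|$, again with finitely many
exceptions.

We claim that for each fixed $k$, a.s.\ for all large $r$ and all $u\in W$ with
$|u|_\infty\le r\log r$,
\begin{equation}\label{eq:moments}
\sum_{v\in W_r(u)}\bar\rho(v)^k\le C_k|W_r(u)| .
\end{equation}
The vertices with $v_1<\log^4|v|$ form a fraction $O(r^{-1}\log^4r)$ of
$W_r(u)$, so their contribution is negligible. For a cube $Q$ of side $2^m$,
\eqref{eq:var} shows that $\sum_{Q\cap V}\rho^k\le C_k|Q\cap V|+2^m$ with
probability $1-O(2^{-m})$. By Borel--Cantelli, this holds for all large $m$ and
all the $O(m^d)$ dyadic cubes of side $2^m$ within distance $Cm2^m$ of the
origin. Volume doubling now gives \eqref{eq:moments}.

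Take $r,u$ as in \eqref{eq:moments}, and write $W_r=W_r(u)$ and
$H_r=H\cap Q_r(u)$. Extend $f:H\to\R$ to $W$ by $f^\sharp=f\circ\bar\Pi$. The
dual form of \eqref{eq:bridge} bounds the squared $\ell^2$ norm of
$\bar\rho^{-d-1}\nabla f^\sharp$ on $W_r$ by $C\En_{H_{2r}}(f)$. Combine this
with H\"older's inequality, \eqref{eq:moments} and the $(s,q)$ inequality of
$W$. We get, for a constant integer $K\ge1$,
\begin{equation}\label{eq:sobolev}
\min_b\Big(\frac1{|W_r|}\sum_{W_r}|f^\sharp-b|^s\Big)^{1/s}
\le Cr\Big(\frac{\En_{H_{Kr}}(f)}{|W_r|}\Big)^{1/2}.
\end{equation}
If $f^\sharp$ vanishes on a fifth of $W_r$, we may take $b=0$ after enlarging
$C$.

Put $\|f\|_{t,a}=(|W_r|^{-1}\sum_{H_a}|f|^t)^{1/t}$. Let $f\ge0$ be subharmonic
on $H_{2r}$, and let $r\le a<a'\le2r$ be integers. Let $\zeta$ be the linear
cutoff that equals $1$ on $Q_a(u)$ and $0$ off $Q_{a'-1}(u)$. Then
\[
\En_H(\zeta f)=\En_H(f,\zeta^2f)
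+\sum_{xy\in E(H)}f(x)f(y)(\zeta(x)-\zeta(y))^2,
\]
and the first term on the right is at most $0$. The function $(\zeta f)^\sharp$
vanishes on the part of $W_{6r}$ above level $u_1+3r$, which is at least a
fifth of it. So \eqref{eq:sobolev} gives
$\|f\|_{s,a}\le Cr(a'-a)^{-1}\|f\|_{2,a'}$. Apply this to the subharmonic
functions $f^{(s/2)^k}$, $k=0,1,\dots$, starting from radius $2r$ and with
$a'-a=\lfloor r/(2(k+1)^2)\rfloor$. Stop when $(s/2)^k\ge\log r$, at which
point the norm controls the maximum. We obtain
\begin{equation}\label{eq:mean}
\max_{H_r}f\le C\|f\|_{2,2r}.
\end{equation}

Now let $f$ be harmonic on $H_{4Kr}$, with $0<f<1$ there. Replacing $f$ by
$1-f$ if necessary, assume that $f^\sharp\ge1/2$ on half of $W_{2r}$. Let
$\zeta$ be the cutoff with $a=2Kr$ and $a'=4Kr$. The identity
$\En_H(f,\zeta^2/f)=0$ reads
\[
\sum_{xy\in E(H)}\Big(\zeta(x)\sqrt{f(y)/f(x)}-\zeta(y)\sqrt{f(x)/f(y)}\Big)^2
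=\En_H(\zeta).
\]
Since $|\sqrt t-1/\sqrt t|\ge|\log t|$, it gives
$\En_{H_{2Kr}}(\log f)\le C|W_r|/r^2$. Apply \eqref{eq:sobolev} and
\eqref{eq:mean} to the subharmonic function $\max\{0,-\log(2f)\}$. We get
$f\ge c$ on $H_r$. Hence $\osc_{H_r}f\le(1-c)\osc_{H_{4Kr}}f$ for every $f$
harmonic on $H_{4Kr}$.

Finally let $f$ be as in the lemma and $r=\lfloor n/6\rfloor$. Applying
\eqref{eq:mean} to $|f-b|$, and then \eqref{eq:sobolev}, gives
$\osc_{H_r}f\le C\sqrt{\beta(n)\En_H(f)}$. Now iterate the last paragraph down
to radius $2\delta n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}(II)]
We take $h_2=h_3=\infty$ and $h_4=h_5=h$, an integer step function. Then
$W\cong W'\times\Z^2$ with $W'\subset\Z^3$. The heat kernel of the walk with
rate $1$ per edge is at most $Ct^{-1/2}$ on any infinite connected subgraph of
$\Z^3$, and so at most $Ct^{-3/2}$ on $W$. Consequently $W$ is transient,
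$G_W(0,v)\to0$ as $v\to\infty$ uniformly in $h$, and $G_W(0,v)$ is continuous
under pointwise convergence of $h$.

We build $h$ in stages. Suppose that it has been chosen, with finite values, on
$[0,x]$. Provisionally put $h=h(x)$ on $[x,n]$ and $h=\infty$ beyond $n$. Let
$s(y)$ be the sum of $G_W(0,\cdot)$ over the section at level $y$. It equals
the corresponding sum for $W'$. Each $w\in W'$ at level $n$ is adjacent to a
half-space of $\Z^3$ inside $W'$, so $G_{W'}(0,w)\le G_{W'}(w,w)\le C$. Thus
$s(n)\le\ell/3$ for an integer $\ell$ depending only on $h(x)$. A unit current
crosses each level, so for large $n$ we have $s(n-\ell)=s(n)+\ell\ge4s(n)$.
Hence the vertices $v$ at level $n-\ell$ with
\begin{equation}\label{eq:jump}
G_W(0,v)>2G_W(0,v+\ell e_1)
\end{equation}
contribute at least $\ell/2$ to $s(n-\ell)$. Their number therefore tends to
infinity with $n$. So for large $n$ we can select as many of them as we wish,
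with either their second or their third coordinates pairwise more than $2L_0+2$
apart. Finitely many inequalities \eqref{eq:jump} persist for every
continuation of $h$ with $h(n+1)$ large enough. Fix such a finite value
$h(n+1)>h(n)+L_0$ and pass to the next stage.

For each selected $v$ consider the following event. The segment from $v$ to
$v+(\ell+1)e_1$ is open, all other edges at $v,\dots,v+(\ell-1)e_1$ are closed,
and $v+(\ell+1)e_1$ is joined to infinity in a quarter-slab in $W$ with this
corner. Take the quarter-slabs bounded in the separated coordinate. Then these
events are independent, and their probabilities are at least $c(\ell,p)>0$.
Select so many vertices at stage $k$ that one of the events occurs with
probability at least $1-2^{-k}$. On such an event $v$ is the tip of a dead end
of $\Cl$, so $G_\Cl(o,v)=G_\Cl(o,v+\ell e_1)$ if $o$ is not on the segment.
A.s.\ this happens for infinitely many $v$ satisfying \eqref{eq:jump}, which
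rules out \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
The wedge $W=W_h$ percolates by Lemma \ref{lem:known}(b). By Theorems
\ref{thm:main} and \ref{thm:green}, it remains to compute in $W$. Extend $h$ by
$h(r)=h(\lfloor r\rfloor)$ and put $I(a,b)=\int_a^bdr/(2\pi rh(r))$. We claim
that for small $\ep$, large $m$ and $4m<n$,
\begin{equation}\label{eq:series}
(1-\ep)I(2m,n/2)\le R_W(B_m,B_n^c)\le(1+C\ep)I(\ep m/4,\ep n)+\frac C{\ep m}.
\end{equation}

The set $W+[0,1]^3$ meets the Euclidean sphere of radius $r$ in area at most
$2\pi r(h(r)+1)$. Take the radial function that decreases from $1$ to $0$ on
$[2m,n/2]$, with slope proportional to $1/(r(h(r)+1))$. Averaging it over unit
cubes, as in Lemma \ref{lem:map}, gives the lower bound.

For the upper bound put $\tilde h(r)=\inf_{t\ge0}\{h(\ep t)+\ep|r-t|\}$. This
function is $\ep$-Lipschitz, and
$\min\{h(\ep r/2),\ep r/2\}\le\tilde h(r)\le h(\ep r)$. Consider the curves
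\[
r\mapsto(r\cos\varphi,\,r\sin\varphi,\,t\tilde h(r)),\qquad m/2\le r\le2n,
\]
where $\cos\varphi\ge2\ep$ and $|t|\le1-\ep$. Their speed is at most $1+\ep$,
and the unit cubes they meet have all corners in $W$. If $f$ is admissible, its
multilinear interpolation drops from $1$ to $0$ along each curve. The
parameters $(\varphi,t)$ fill an area $\tau=2\pi-O(\ep)$, and the Jacobian is
$r\tilde h(r)$. Integrating and using Cauchy--Schwarz gives
\[
\tau\le(1+\ep)^2\,\En_W(f)\int_{m/2}^{2n}\frac{dr}{r\tilde h(r)},
\]
which proves \eqref{eq:series}.

If the series diverges, fix $m$ and let $n\to\infty$. Constant factors in the
limits of integration change $I$ by $O(1)$, so the first assertion follows.

In the other case $h$ is slowly varying, so $1/m=o(1/h(m))$ and
$1/h(m)=o(I(m,\infty))$. Letting $n\to\infty$ in \eqref{eq:series} gives
$R_W(B_m,\infty)\sim I(m,\infty)$. This resistance is the average of
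$G_W(0,\cdot)$ over $W\cap\{|v|=m\}$ under the normalized equilibrium measure.
Any two vertices of that set are connected in $W\setminus B_{m-1}$ by a path of
length $O(m)$. So by \eqref{eq:osc}, $G_W(0,\cdot)$ oscillates there by
$O(\sqrt{\beta(m)g(m)})$. Here $\beta(m)\asymp1/h(m)$ and
$g(m)\asymp I(m,\infty)$, so the oscillation is $o(I(m,\infty))$.
\end{proof}

\section{General Subgraphs}\label{sec:core}

The exponent $1/(d-1)$ in Theorem \ref{thm:core} arises because a tube of
radius $r$ is cut at a given place with probability $\exp(-\Theta(r^{d-1}))$.
To reach this depth we attach the bridges to the largest cluster of a cube,
which is far more robust than the nearest long path.

\begin{proof}[Proof of Theorem \ref{thm:core}(I)]
Write $r=r_{\kappa_1}$. For large $\kappa_1$, Lemma \ref{lem:known}(c) and
Borel--Cantelli show that a.s.\ $Q_{r(v)}(v)$ and $Q_{r(v)-2}(v)$ are dense for
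all but finitely many $v$. Let $K(v)$ be the largest cluster of $Q_{r(v)}(v)$,
and let $\Pi(v)$ now be a vertex of $K(v)$ nearest to $v$.

Let $e=vv'$ be an edge of the core with $|v|$ larger than a suitable constant.
Suppose that $Q_{r(v)}(v)$, $Q_{r(v')}(v')$ and $Q=Q_{r(v)-2}(v)$ are dense.
The first two cubes contain $Q$ and have nearly the same volume. So the largest
cluster of $Q$ lies in both $K(v)$ and $K(v')$. Let $\rho(e)\le r(v)+2$ be the
least $t\ge1$ such that $\Pi(v)$ and $\Pi(v')$ are joined in $A\cap Q_t(v)$,
and let $\gamma_e$ be a simple path that does so. For all other edges put
$\rho(e)=1$.

Suppose also that $100\le t\le r(v)-2$ and that the cubes $Q_s(v)$, $s\ge t/2$,
are all regular. Their crossing clusters are nested, and that of $Q$ is its
largest cluster. Hence $\Pi(v),\Pi(v')\in Q_{t/2+3}(v)$. Both vertices are
joined to the boundary of $Q_t(v)$, so both lie in its crossing cluster, and
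$\rho(e)\le t$. It follows that $\P(\rho(e)>t+4)\le Ce^{-c\sqrt t}$ for all $e$
and $t$.

Let $F$ be a unit flow of finite energy from a vertex to infinity in the core.
Then $\sum_e\rho(e)^{2d+2}F(e)^2$ has finite mean. Set $F$ to zero on the
finitely many edges that have no bridge. Its divergence is still finitely
supported, with total mass $1$. The same is true of $\sum_eF(e)\gamma_e$, which
is a flow on the open edges of $A$ and has finite energy by \eqref{eq:bridge}.
Some cluster carries nonzero total divergence, and this cluster is transient by
T.~Lyons' flow criterion \cite{Ly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}(II)]
Consider the $u\in\N^d$ within distance $d$ of the cone
$\{\max_iu_i\le2\min_iu_i\}$. Following a ray of random direction gives a unit
flow from $0$ on this graph, of size $O(|u|^{1-d})$ near $u$. Map $u$ to
$-(\lfloor u_i^{3/2}\rfloor)_i$. Each edge at $u$ becomes a straight segment of
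length $\asymp|u|^{1/2}$. The resulting graph is transient, because
$\sum_nn^{d-1}n^{2-2d}n^{1/2}<\infty$. Let $A_1$ be the union of the cubes
$Q_{r_{\kappa_0}(v)}(v)$ over its vertices.

For large $|u|$, the middle third of the tube around a segment is disjoint from
the other tubes. It has at least $c|u|^{1/2}$ disjoint edge cross-sections,
each with at most $C\kappa_0^{d-1}\log|u|$ edges. If $\kappa_0$ is small, each
cross-section is closed with probability at least $|u|^{-1/4}$. So the tube is
cut with probability at least $1-\exp(-c|u|^{1/4})$. A.s.\ all but finitely
many tubes are cut, and $A_1$ has only finite clusters.

Let $W$ be the wedge with $h_2=\infty$ and $h_i(x)=\log\log(x+3)$ for $i\ge3$.
It is recurrent by the Nash-Williams criterion. It has a unique infinite
cluster $\Cl$ by Lemmas \ref{lem:known}(b) and \ref{lem:gaps}(b). Put
$A=A_1\cup W$. The $\kappa_0$-core of $A$ contains the transient graph above.
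Only finitely many vertices of $A_1$ are in or adjacent to $W$. So $A$ has a
unique infinite cluster, which differs from $\Cl$ by finitely many vertices and
is therefore recurrent.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADS} S. Andres, J.-D. Deuschel and M. Slowik, Invariance principle for
the random conductance model in a degenerate ergodic environment, \emph{Ann.
Probab.} 43 (2015).

\bibitem{ABBP} O. Angel, I. Benjamini, N. Berger and Y. Peres, Transience of
percolation clusters on wedges, \emph{Electron. J. Probab.} 11 (2006).

\bibitem{AP} P. Antal and A. Pisztora, On the chemical distance for
supercritical Bernoulli percolation, \emph{Ann. Probab.} 24 (1996).

\bibitem{AD} S. Armstrong and P. Dario, Elliptic regularity and quantitative
homogenization on percolation clusters, \emph{Comm. Pure Appl. Math.} 71
(2018).

\bibitem{BH} M. T. Barlow and B. M. Hambly, Parabolic Harnack inequality and
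local limit theorem for percolation clusters, \emph{Electron. J. Probab.} 14
(2009).

\bibitem{BGN} D. J. Barsky, G. R. Grimmett and C. M. Newman, Percolation in
half-spaces: equality of critical densities and continuity of the percolation
probability, \emph{Probab. Theory Related Fields} 90 (1991).

\bibitem{BB} N. Berger and M. Biskup, Quenched invariance principle for simple
random walk on percolation clusters, \emph{Probab. Theory Related Fields} 137
(2007).

\bibitem{CC} J. T. Chayes and L. Chayes, Critical points and intermediate
phases on wedges of $\Z^d$, \emph{J. Phys. A} 19 (1986).

\bibitem{CCN} J. T. Chayes, L. Chayes and C. M. Newman, Bernoulli percolation
above threshold: an invasion percolation analysis, \emph{Ann. Probab.} 15
(1987).

\bibitem{CCK} Z.-Q. Chen, D. A. Croydon and T. Kumagai, Quenched invariance
principles for random walks and elliptic diffusions in random media with
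boundary, \emph{Ann. Probab.} 43 (2015).

\bibitem{Da} P. Dario, Optimal corrector estimates on percolation clusters,
\emph{Ann. Appl. Probab.} 31 (2021); arXiv:1805.00902.

\bibitem{De} T. Delmotte, Parabolic Harnack inequality and estimates of Markov
chains on graphs, \emph{Rev. Mat. Iberoamericana} 15 (1999).

\bibitem{DERST} S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V.
Tassion, Supercritical sharpness of percolation, arXiv:2603.03257.

\bibitem{Gr} G. R. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{GKZ} G. R. Grimmett, H. Kesten and Y. Zhang, Random walk on the
infinite cluster of the percolation model, \emph{Probab. Theory Related Fields}
96 (1993).

\bibitem{GM} G. R. Grimmett and J. M. Marstrand, The supercritical phase of
percolation is well behaved, \emph{Proc. Roy. Soc. London A} 430 (1990).

\bibitem{HM} O. H\"aggstr\"om and E. Mossel, Nearest-neighbor walks with low
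predictability profile and percolation in $2+\ep$ dimensions, \emph{Ann.
Probab.} 26 (1998).

\bibitem{HK} P. Haj\l asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem.
Amer. Math. Soc.} 145 (2000).

\bibitem{Hu} T. Hutchcroft, Transience and anchored isoperimetric dimension of
supercritical percolation clusters, arXiv:2207.05226.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization
of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks},
Cambridge University Press, 2016.

\bibitem{Ly} T. Lyons, A simple criterion for transience of a reversible Markov
chain, \emph{Ann. Probab.} 11 (1983).

\bibitem{MP} P. Mathieu and A. Piatnitski, Quenched invariance principles for
random walks on percolation clusters, \emph{Proc. Roy. Soc. A} 463 (2007).

\bibitem{PP} M. D. Penrose and A. Pisztora, Large deviations for discrete and
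continuous percolation, \emph{Adv. in Appl. Probab.} 28 (1996).

\bibitem{Pe} G. Pete, A note on percolation on $\Z^d$: isoperimetric profile
via exponential cluster repulsion, \emph{Electron. Commun. Probab.} 13 (2008).

\bibitem{Pi} A. Pisztora, Surface order large deviations for Ising, Potts and
percolation models, \emph{Probab. Theory Related Fields} 104 (1996).

\bibitem{Ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc.
Amer. Math. Soc.} 141 (2013).

\end{thebibliography}

\end{document}
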